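\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\trace}{\mathrm{tr}}
\newcommand{\volume}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\dv}{\,dV}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Harm}{\mathcal{H}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE\bfseries Slow convergence of the Ricci flow to stable Einstein metrics}
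\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the Ricci flow can converge to a dynamically stable Einstein metric at an arbitrarily slow polynomial rate, and that this behaviour can be generic. For every $k\geq2$ there is a compact Einstein four-manifold near which every normalized Ricci flow converges, with rate exactly $t^{-1/(2k-2)}$ for an open and dense set of initial metrics. In particular, the \L ojasiewicz exponent of the entropy is not bounded away from $1$ in dimension four. The examples are K\"ahler-Einstein surfaces with a non-reduced deformation space.
\end{abstract}

\section{Introduction}
Let $M^n$ be a compact manifold. The Einstein metrics on $M$ with constant $-1$ are the fixed points of the normalized Ricci flow
\begin{align}\label{flow}
\dot g(t)=-2(\ric_{g(t)}+g(t)).
\end{align}
Such a metric is dynamically stable if all solutions which start close to it remain close and converge to an Einstein metric. This paper is about the speed of that convergence.

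The classical stability theorems \cite{Ye93,GIK02,Ses06,Has12} assume that the linearized operator is positive, or that it is nonnegative and its kernel is tangent to a manifold of Einstein metrics. The convergence is then exponential. The integrability assumption was removed by means of \L ojasiewicz-Simon inequalities \cite{Sim83}. This was done by Sun and Wang \cite{SW15} for the K\"ahler-Ricci flow on Fano manifolds, by Haslhofer and M\"uller \cite{HM14} for Ricci-flat metrics, and by Kr\"oncke \cite{Kro20} for Einstein metrics of either sign. In particular, by \cite{Kro20} and LeBrun's computation of Yamabe invariants \cite{LeB99}, negative K\"ahler-Einstein surfaces are dynamically stable.

These theorems only give an upper bound $Ct^{-\alpha}$ for the distance to the limit, with an unspecified $\alpha>0$. They leave open whether convergence to a stable Einstein metric is ever slower than exponential, and whether $\alpha$ can be bounded from below in terms of the dimension. We answer both questions.

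\begin{defn}
A solution $g(t)$, $t\geq0$, of \eqref{flow} converges to $g_\infty$ \emph{at the rate} $t^{-\alpha}$ if for each $l\geq0$ there is a constant $C>0$ such that
\begin{align*}
C^{-1}t^{-\alpha}\leq\|g(t)-g_\infty\|_{C^l}\leq Ct^{-\alpha}\qquad\text{for all large }t.
\end{align*}
\end{defn}

In the following statements, the space of smooth metrics carries the $C^\infty$-topology.

\begin{thm}[Slow convergence]\label{Thm1}
Let $k\geq2$ be an integer, and let $n=4$ or $n\geq7$. There are a compact Einstein manifold $(M^n,g_E)$ with constant $-1$ and an open neighbourhood $\V$ of $g_E$ with the following properties.
\begin{itemize}
\item[(i)] The metric $g_E$ is dynamically stable. Every solution of \eqref{flow} starting in $\V$ converges smoothly to an Einstein metric, either exponentially or at the rate $t^{-1/(2k-2)}$.
\item[(ii)] The second alternative holds for an open and dense set of initial metrics in $\V$. For these solutions, $\|\ric_{g(t)}+g(t)\|_{L^2}$ lies between two positive multiples of $t^{-(2k-1)/(2k-2)}$ for large $t$.
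\end{itemize}
\end{thm}

The last quantity is invariant under diffeomorphisms, so no change of gauge makes these solutions converge exponentially. For the unnormalized flow with time parameter $\tau$, the rescaled metrics converge like $(\log\tau)^{-1/(2k-2)}$. The four-dimensional examples come from the following criterion.

\begin{thm}\label{Thm2}
Let $X$ be a compact complex surface with ample canonical bundle whose Kuranishi space is isomorphic to the germ at $0$ of $\{x^k=0\}\subset\C\times\C^d$, where $k\geq2$ and $d\geq0$. Then its K\"ahler-Einstein metric has the properties (i) and (ii) of Theorem \ref{Thm1}.
\end{thm}

Such surfaces exist for every $k$ by a theorem of Vakil \cite{Vak06}. Thus the order of nilpotency of the deformation space can be read off from a generic Ricci flow. The K\"ahler-Ricci flow in the canonical class does not see it, since that flow converges exponentially \cite{Cao85}. We also obtain the optimal \L ojasiewicz exponent of the expander entropy $\mu_+$, whose definition is recalled in Section \ref{entropy}.

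\begin{cor}\label{Cor}
For the metrics $g_E$ constructed in Theorems \ref{Thm1} and \ref{Thm2}, an inequality
\begin{align*}
|\mu_+(g)-\mu_+(g_E)|^{\sigma}\leq C\|\ric_g+g+\nabla^2f_g\|_{L^2}
\end{align*}
holds near $g_E$ if and only if $\sigma\geq1-\frac1{2k}$.
\end{cor}

Slowly converging solutions were constructed by Adams and Simon \cite{AS88} for minimal submanifolds and harmonic maps, and by Carlotto, Chodosh and Rubinstein \cite{CCR15} for the Yamabe flow. The possible asymptotics for general analytic gradient flows are studied by Choi and Hung \cite{CH24}. For the Ricci flow, non-exponential convergence occurs on Fano manifolds when the complex structure jumps in the limit, a situation treated in \cite{SW15}. There the initial metrics are K\"ahler and the limit has holomorphic vector fields, so that it is not covered by the stability theorem of \cite{Kro20}. We know of no earlier example of slow convergence to an Einstein metric that was shown to be dynamically stable. Our construction does not apply to Ricci-flat metrics.

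The main step is to determine the exact order to which the entropy degenerates along the kernel of its second variation. In Section \ref{surfaces} we show that, on a surface as in Theorem \ref{Thm2}, the loss of entropy in these directions is comparable to the square of Kuranishi's obstruction map. Sections \ref{rates} and \ref{generic} convert this into statements about the flow. The main theorems are proved in Section \ref{examples}.

\section{Notation and conventions}
Manifolds are compact and connected. We put $\Delta=-\trace\nabla^2$ and write $\delta$ for the divergence. On symmetric $2$-tensors we use the operators
\begin{align*}
\Delta_Eh=\nabla^*\nabla h-2\mathring Rh,\qquad \Delta_Lh=\Delta_Eh+\ric\circ h+h\circ\ric,
\end{align*}
where $\mathring R$ is the action of the curvature tensor, normalized by $\mathring Rg=\ric$. If $\ric=-g$, then
\begin{align}\label{commute}
\delta\Delta_E=(\Delta_H+2)\delta,
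\end{align}
where $\Delta_H$ is the Hodge Laplacian. So in this case $\Delta_E$ preserves $\ker\delta$ and is positive on its orthogonal complement, which is the space of Lie derivatives of $g$.

Throughout, $g_E$ is an Einstein metric with constant $-1$ and volume $V$. We fix an integer $m>\frac n2+6$ and let $\U$ be a small $H^m$-ball around $g_E$, which is shrunk finitely many times. The letters $c,C$ denote positive constants which do not deteriorate when $\U$ is shrunk. The letter $\epsilon$ denotes a constant which can be made arbitrarily small by shrinking $\U$. We write $A\asymp B$ if $cA\leq B\leq CA$.

\section{The expander entropy and its reduction}\label{entropy}
We use the expander entropy of Feldman, Ilmanen and Ni \cite{FIN05}, in the form
\begin{align*}
\mu_+(g)=\inf\left\{\int_M\left[\tfrac12(|\nabla f|^2+\scal)-f\right]e^{-f}\dv\ \Big|\ \int_Me^{-f}\dv=1\right\}.
\end{align*}
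The following facts can be found in \cite[Sections 3, 4 and 6]{Kro20}. The infimum is attained by a unique function $f_g$, which solves
\begin{align}\label{EL}
-\Delta f_g-\tfrac12|\nabla f_g|^2+\tfrac12\scal_g-f_g=\mu_+(g).
\end{align}
Near $g_E$, the function $f_g$ is the solution of \eqref{EL} given by the implicit function theorem. Hence $g\mapsto f_g$ is smooth from $\U$ to $H^m$. We have $f_{g_E}=\log V$ and $\mu_+(g_E)=-\frac n2-\log V$. Put
\begin{align*}
E_g=\ric_g+g,\qquad S_g=E_g+\nabla^2f_g,\qquad D(g)=\mu_+(g_E)-\mu_+(g).
\end{align*}
The first variation is
\begin{align}\label{first}
D'(g)(h)=\frac12\int_M\langle S_g,h\rangle e^{-f_g}\dv.
\end{align}
At an Einstein metric with constant $-1$, Lie derivatives of the metric lie in the null space of the second variation, and
\begin{align}\label{second}
D''(h,h)=\frac1{4\,\volume(M)}\int_M\langle\Delta_Eh,h\rangle\dv\qquad\text{if }\delta h=0.
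\end{align}

\begin{lem}\label{compare}
For $g\in\U$ we have $\|S_g\|_{L^2}\asymp\|E_g\|_{L^2}$ and $\|df_g\|_{H^1}\leq C\|E_g\|_{L^2}$.
\end{lem}
\begin{proof}
By \eqref{first} and diffeomorphism invariance, $S_g$ is orthogonal to $\nabla^2f_g$ in $L^2(e^{-f_g}dV)$. Thus $\|S_g\|_{L^2}\leq C\|E_g\|_{L^2}$. By \eqref{EL},
\begin{align*}
\trace S_g=(\Delta+\nabla_{\nabla f_g}+2)\left(f_g+\mu_+(g)+\tfrac n2\right).
\end{align*}
The operator on the right is close to $\Delta_{g_E}+2\colon H^2\to L^2$, which is invertible. Hence $\|df_g\|_{H^1}\leq C\|S_g\|_{L^2}$, and both assertions follow.
\end{proof}

Let $K$ be the kernel of $\Delta_E$ at $g_E$, and let $\pi$ be the $L^2(g_E)$-orthogonal projection onto $K$. By \eqref{commute}, $K\subset\ker\delta$. Let $W$ be the orthogonal complement of $K$ in $\ker\delta$, and let $\mathcal S=g_E+K+W$ be Ebin's slice \cite{Eb70}.

\begin{lem}\label{slice}
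For $g\in\U$ there is a unique $H^{m+1}$-diffeomorphism $\psi_g$ near the identity such that $\hat g=(\psi_g)_*g$ lies in $\mathcal S$. The metric $\hat g$ depends continuously on $g$. The map
\begin{align*}
\kappa\colon\U\to K,\qquad\kappa(g)=\pi(\hat g-g_E),
\end{align*}
is smooth and invariant under diffeomorphisms near the identity, and $d\kappa_{g_E}=\pi$.
\end{lem}
\begin{proof}
The condition on $\psi$ is $\delta_{\psi^*g_E}\,g=0$. The left hand side is a smooth function of $(\psi,g)$, because $g_E$ is smooth. Its derivative in $\psi$ at $(\mathrm{id},g_E)$ is $Y\mapsto-\delta\mathcal L_Yg_E$. This is invertible, since $g_E$ has no Killing fields. So the implicit function theorem gives $\psi_g$, depending smoothly on $g$.

For $h\in K$, the product $(\kappa(g),h)$ equals the $L^2(\psi_g^*g_E)$-product of $g-\psi_g^*g_E$ and $\psi_g^*h$, which is smooth in $g$. Finally, $K$ is orthogonal to Lie derivatives of $g_E$, which gives $d\kappa_{g_E}=\pi$.
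\end{proof}

\begin{prop}[Lyapunov-Schmidt reduction]\label{LS}
Suppose that $\Delta_E\geq0$ at $g_E$. There is a smooth map $\sigma$ from a neighbourhood of $0\in K$ to $\mathcal S$ such that $\sigma(0)=g_E$, $\pi(\sigma(\kappa)-g_E)=\kappa$ and $d\sigma_0$ is the inclusion, with the following property. Put $F=D\circ\sigma$. If $g=\sigma(\kappa)+w\in\U$ with $w\in W$, then
\begin{align}
D(g)-F(\kappa)&\asymp\|w\|_{H^1}^2,\label{LS1}\\
\|w\|_{H^2}+|\nabla F(\kappa)|&\leq C\|E_g\|_{L^2},\label{LS2}\\
|\pi E_g|&\leq C|\nabla F(\kappa)|+\epsilon\|E_g\|_{L^2}.\label{LS3}
\end{align}
\end{prop}
\begin{proof}
Let $\mathcal G\colon\U\to H^{m-2}$ be the gradient of $D$ with respect to the fixed product of $L^2(g_E)$. By \eqref{first},
\begin{align}\label{gradS}
|2V\mathcal G(g)-S_g|\leq\epsilon|S_g|\qquad\text{pointwise.}
\end{align}
The linearization $d\mathcal G_g(h)$ is a differential expression of second order in $h$ and in the variation $f'$ of $f_g$. Differentiating \eqref{EL} shows that $f'$ solves an invertible elliptic equation whose right hand side is of second order in $h$. Therefore $d\mathcal G_g$ is bounded as a map $H^2\to L^2$ and as a map $H^1\to H^{-1}$. In both operator norms it depends continuously on $g\in\U$.

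Let $\pi_W$ be the orthogonal projection onto $W$. By \eqref{second}, $(\pi+\pi_W)d\mathcal G_{g_E}$ equals $\frac1{4V}\Delta_E$ on $\ker\delta$. This operator vanishes on $K$ and is positive on $W$. The implicit function theorem gives $\sigma$ with $\pi_W\mathcal G(\sigma(\kappa))=0$, and then $\nabla F(\kappa)=\pi\mathcal G(\sigma(\kappa))$.

Taylor's formula along the segment from $\sigma(\kappa)$ to $g$ yields \eqref{LS1}. It also yields
\begin{align*}
\|\pi_W\mathcal G(g)-\tfrac1{4V}\Delta_Ew\|_{L^2}+|\pi\mathcal G(g)-\nabla F(\kappa)|\leq\epsilon\|w\|_{H^2}.
\end{align*}
Together with \eqref{gradS} and Lemma \ref{compare}, this gives \eqref{LS2}, and then \eqref{LS3} with $\pi S_g$ in place of $\pi E_g$. Since $K$ is orthogonal to $g_E$-Hessians, we have $|\pi\nabla_g^2f_g|\leq\epsilon\|df_g\|_{L^2}$. Now \eqref{LS3} follows from Lemma \ref{compare}.
\end{proof}

By \eqref{LS1} and diffeomorphism invariance,
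\begin{align}\label{fibre}
D(g)\geq F(\kappa(g))\qquad\text{for all }g\in\U.
\end{align}

\begin{defn}
Let $k\geq2$. We call $g_E$ a \emph{maximum of order $2k$} if $\Delta_E\geq0$ and there is a smooth submanifold $Z\subset K$ of positive codimension, containing $0$, such that $F\asymp\dist(\cdot,Z)^{2k}$ near $0$.
\end{defn}

In this case $D\geq0$ on $\U$, by \eqref{fibre}.

\section{The entropy near a K\"ahler-Einstein surface}\label{surfaces}
Let $X=(M,J_E)$ be a compact complex surface with ample canonical bundle. By the theorem of Aubin and Yau, it carries a K\"ahler-Einstein metric $g_E$ with constant $-1$. The K\"ahler form satisfies $[\omega_E]=-2\pi c_1(X)$ and $[\omega_E]^2=2V$. We first collect what we need from complex geometry.

\medskip\noindent\textbf{Deformations.} An almost complex structure $J$ near $J_E$ corresponds to a form $\varphi\in A^{0,1}(TX)$. The norm of its Nijenhuis tensor $N_J$ is pointwise comparable to that of
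\begin{align*}
N(\varphi)=\bar\partial\varphi-\tfrac12[\varphi,\varphi].
\end{align*}
Let $\mathbf H$ and $\mathbf G$ be the harmonic projection and the Green operator of the $\bar\partial$-Laplacian. Let $\Harm\subset A^{0,1}(TX)$ be the space of harmonic forms. For small $s\in\Harm$, the equation
\begin{align*}
\varphi=s+\tfrac12\bar\partial^*\mathbf G[\varphi,\varphi]
\end{align*}
has a unique small solution $\varphi(s)$, which is smooth and depends holomorphically on $s$. The Kuranishi space is the zero scheme of the obstruction map $\Ob(s)=\mathbf H[\varphi(s),\varphi(s)]$, see \cite{Kur65,GM90}. Let $J_s$ be the almost complex structure given by $\varphi(s)$. On a surface, $\bar\partial\bar\partial^*\mathbf G=1-\mathbf H$ on $(0,2)$-forms. Hence $N(\varphi(s))=-\frac12\Ob(s)$, and
\begin{align}\label{NOb}
\|N_{J_s}\|_{C^3}\leq C|\Ob(s)|.
\end{align}

By a theorem of Koiso (\cite{Koi83}, see also \cite[Section 12.H]{Bes87}), $\Delta_E\geq0$ at $g_E$ and every $h\in K$ anticommutes with $J_E$. Moreover, sending $h$ to the infinitesimal deformation $J_Eh$ of $J_E$ defines a real linear isomorphism $K\to\Harm$.

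\begin{lem}\label{kuranishi}
There is a $C^1$-map $J\mapsto s(J)\in\Harm$, defined for almost complex structures $H^m$-close to $J_E$, such that $s(J_E)=0$, its differential at $J_E$ is $\mathbf H$, and
\begin{align*}
|\Ob(s(J))|\leq C\|N_J\|_{L^2}.
\end{align*}
\end{lem}
\begin{proof}
The surface $X$ has no holomorphic vector fields, so $\bar\partial^*\bar\partial$ is invertible on vector fields. The map $(\chi,J)\mapsto\chi^*J$ is $C^1$ from $H^{m-1}\times H^m$ to $H^{m-2}$. By the implicit function theorem there is a diffeomorphism $\chi$, of class $C^1$ in $J$, such that the form $\varphi$ corresponding to $\chi^*J$ satisfies $\bar\partial^*\varphi=0$. Put $s=s(J)=\mathbf H\varphi$. The differential of this map at $J_E$ is $\mathbf H$, because $\mathbf H\bar\partial=0$.

The Hodge decomposition gives
\begin{align*}
\varphi-\varphi(s)=\bar\partial^*\mathbf GN(\varphi)+\tfrac12\bar\partial^*\mathbf G[\varphi+\varphi(s),\varphi-\varphi(s)].
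\end{align*}
Since $\|[\alpha,\beta]\|_{L^2}\leq C\|\alpha\|_{C^1}\|\beta\|_{H^1}$, the last term can be absorbed, and $\|\varphi-\varphi(s)\|_{H^1}\leq C\|N(\varphi)\|_{L^2}$. As $\mathbf H[\varphi,\varphi]=-2\mathbf HN(\varphi)$, the estimate follows.
\end{proof}

\noindent\textbf{The Chern-Ricci form.} Let $J$ be an almost complex structure on $M$ near $J_E$, and let $dV$ be a volume form. Choose a local $(2,0)$-form $\Omega$ with $\Omega\wedge\bar\Omega=dV$. There are a unique real $1$-form $\vartheta$ and a unique $(1,2)$-form $\tau$ such that
\begin{align*}
d\Omega=i\vartheta\wedge\Omega+\tau.
\end{align*}
The form $\tau$ is a contraction of $N_J$ with $\Omega$. The form $\rho(J,dV)=d\vartheta$ is globally defined and represents $2\pi c_1(X)$. In the K\"ahler case it is the Ricci form. Applying $d$ gives
\begin{align}\label{rho02}
i\rho^{0,2}\wedge\Omega=i\vartheta\wedge\tau-d\tau.
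\end{align}
If $(g,J,\omega)$ is almost K\"ahler, then
\begin{align}\label{blair}
\scal_g\dv_g=2\rho(J,dV_g)\wedge\omega-c_0|N_J|^2\dv_g
\end{align}
with a universal constant $c_0>0$, see \cite{AD03}. The integrated form of \eqref{blair} is due to Blair \cite{Bla92}.

\medskip
We now estimate the entropy from both sides. For $g\in\U$, let $\omega_g$ be the self-dual part of the $g$-harmonic representative of $[\omega_E]$. It is closed and depends smoothly on $g$. It is close to $\omega_E$, so it has no zeros. Define $u>0$ by $u^2=|\omega_g|_g/\sqrt2$. Then $u^2g$ is an almost K\"ahler metric with fundamental form $\omega_g$. Let $J_g$ be its almost complex structure. The next estimate is a quantitative local counterpart of the bounds in \cite{LeB99,AIL07}.

\begin{prop}\label{lower}
For all $g\in\U$ we have $D(g)\geq c\|N_{J_g}\|_{L^2}^2$.
\end{prop}
\begin{proof}
The classes of self-dual and of anti-self-dual harmonic forms are orthogonal for the intersection form, and the latter have nonpositive square. Therefore $[\omega_E]\cdot[\omega_g]=[\omega_g]^2\geq[\omega_E]^2$, and
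\begin{align*}
V':=\int_Mu^4\dv_g=\tfrac12[\omega_g]^2\geq V.
\end{align*}
Put $\nu=c_0\|N_{J_g}\|^2_{L^2(u^2g)}$. Integrating \eqref{blair} for the metric $u^2g$ gives
\begin{align*}
\int_M(6|\nabla u|^2+\scal_gu^2)\dv_g=-4V'-\nu.
\end{align*}
We test the entropy with $e^{-f}=u^2/p$, where $p=\int_Mu^2\dv_g$. We have $|\nabla f|^2e^{-f}=4|\nabla u|^2/p$. Jensen's inequality gives $-\int fe^{-f}\dv\leq\log\int e^{-2f}\dv$. Hence
\begin{align*}
\mu_+(g)\leq-\frac{4V'+\nu}{2p}+\log\frac{V'}{p^2}.
\end{align*}
As a function of $p>0$, the right hand side is largest at $p=V'+\nu/4$. Thus
\begin{align*}
\mu_+(g)\leq-2-\log V'-2\log\left(1+\frac{\nu}{4V'}\right).
\end{align*}
Since $\mu_+(g_E)=-2-\log V$ and $V'\geq V$, the assertion follows.
\end{proof}

\begin{prop}\label{upper}
There is a smooth family of metrics $\gamma_s\in\U$, defined for small $s\in\Harm$, such that $\gamma_0=g_E$, the map $s\mapsto\kappa(\gamma_s)$ is a local diffeomorphism $\Harm\to K$, and
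\begin{align*}
D(\gamma_s)\leq C|\Ob(s)|^2.
\end{align*}
\end{prop}
\begin{proof}
Consider the equation
\begin{align*}
\tfrac12\rho(J_s,e^vdV_{g_E})^2=e^vdV_{g_E}
\end{align*}
for a function $v$. It is solved by $v=0$ at $s=0$, and its linearization in $v$ at that point is $-\frac12\Delta-1$. So it has a solution $v_s\in H^{m+6}$ which depends smoothly on $s$. Put $dV_s=e^{v_s}dV_{g_E}$ and $\omega_s=-\rho(J_s,dV_s)$. Then $\omega_s$ is a symplectic form in the class $[\omega_E]$, and $\frac12\omega_s^2=dV_s$.

Write $\eta=|\Ob(s)|$ and note that $\eta=O(|s|^2)$. By \eqref{NOb} and \eqref{rho02}, $\omega_s$ differs from its $J_s$-invariant part $\omega_s^{1,1}$ by $O(\eta)$ in $C^2$. Let $b_s=\omega_s^{1,1}(\cdot,J_s\cdot)$, and define $A_s$ by $\omega_s=b_s(A_s\cdot,\cdot)$. Then $J'_s=A_s(-A_s^2)^{-1/2}$ is an almost complex structure compatible with $\omega_s$, and $\|J'_s-J_s\|_{C^2}\leq C\eta$. We put
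\begin{align*}
\gamma_s=\omega_s(\cdot,J'_s\cdot).
\end{align*}
This metric is almost K\"ahler, with volume form $dV_s$ and volume $V$. We have $N_{J'_s}=O(\eta)$ and $\rho(J'_s,dV_s)=-\omega_s+O(\eta)$, where the last error term is an exact form. By \eqref{blair},
\begin{align*}
\scal_{\gamma_s}=-4+r_s+O(\eta^2),\qquad r_s=O(\eta),\qquad\int_Mr_s\dv_s=0.
\end{align*}
We drop the gradient term in the definition of $\mu_+$ and apply Jensen's inequality. This gives
\begin{align*}
\mu_+(\gamma_s)\geq-\log\int_Me^{-\scal_{\gamma_s}/2}\dv_s\geq-2-\log V-C\eta^2,
\end{align*}
which is the required estimate.

Finally, we differentiate at $s=0$ in the direction corresponding to $h\in K$, so that $\dot J=J_Eh$. Since $\gamma_s=b_s+O(|s|^2)$, we have $\dot\gamma=\dot b$. Differentiating $b_s(J_s\cdot,J_s\cdot)=b_s$ shows that the $J_E$-anti-invariant part of $\dot b$ is $h$. Hence $d\kappa(\dot\gamma)=\pi\dot b=h$, and the differential of $s\mapsto\kappa(\gamma_s)$ is invertible.
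\end{proof}

\begin{thm}\label{order}
If $X$ is as in Theorem \ref{Thm2}, then $g_E$ is a maximum of order $2k$.
\end{thm}
\begin{proof}
The space $\Harm$ is the Zariski tangent space of the Kuranishi space. So there are holomorphic coordinates $(x,y)$ near $0\in\Harm$ in which the components of $\Ob$ generate the ideal $(x^k)$. In particular, $|\Ob|\asymp|x|^k$. Define
\begin{align*}
\Phi(\kappa)=s(J_{\sigma(\kappa)}),\qquad\Psi(s)=\kappa(\gamma_s).
\end{align*}
For $h\in K$, the metrics $g_t=g_E(e^{th}\cdot,\cdot)$ are almost K\"ahler with fundamental form $\omega_E$. Hence $\omega_{g_t}=\omega_E$ and $J_{g_t}=J_Ee^{th}$. It follows that $d\Phi_0$ is Koiso's isomorphism, and $\Phi$ is a local $C^1$-diffeomorphism. The map $\Psi$ is a smooth local diffeomorphism by Proposition \ref{upper}.

Proposition \ref{lower} and Lemma \ref{kuranishi} give the first of the inequalities
\begin{align*}
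F(\kappa)\geq c|x(\Phi(\kappa))|^{2k},\qquad F(\Psi(s))\leq C|x(s)|^{2k}.
\end{align*}
The second follows from Proposition \ref{upper} and \eqref{fibre}. Thus $Z=\Psi(\{x=0\})$ is contained in $\Phi^{-1}(\{x=0\})$. Both sets are submanifolds of real codimension two through $0$, so they agree near $0$. Consequently $|x\circ\Phi|$ and $|x\circ\Psi^{-1}|$ are both comparable to $\dist(\cdot,Z)$, and $F\asymp\dist(\cdot,Z)^{2k}$.
\end{proof}

\section{Rates of convergence}\label{rates}
In this section and the next, $n$ is arbitrary and $g_E$ is a maximum of order $2k$. We put
\begin{align*}
\theta=1-\frac1{2k}>\frac12,\qquad G(g)=\int_M|E_g|^2\dv_g.
\end{align*}

\begin{lem}\label{ODE}
On $\U$ we have
\begin{align}\label{loj}
D^{2\theta}\leq CG,\qquad c\,\dist(\kappa,Z)^{2k}\leq D\leq C\,\dist(\kappa,Z)^{2k}+CG.
\end{align}
Moreover, there are $b,\lambda>0$ such that every solution of \eqref{flow} in $\U$ satisfies
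\begin{align}\label{system}
b^{-1}G\leq-\dot D\leq bG,\qquad\dot G\leq-\lambda G+CD^{2\theta}.
\end{align}
\end{lem}
\begin{proof}
Choose smooth real coordinates $(\xi,\zeta)$ near $0\in K$ with $Z=\{\xi=0\}$. Since $F\asymp|\xi|^{2k}$, the Taylor expansion of $F$ in $\xi$ starts with a positive definite homogeneous polynomial of degree $2k$. Thus $|\nabla F|\leq C|\xi|^{2k-1}$, and Euler's identity gives $\xi\cdot\partial_\xi F\geq c|\xi|^{2k}$. Therefore
\begin{align}\label{gradF}
|\nabla F|\asymp F^\theta.
\end{align}
By Lemma \ref{slice}, it suffices to verify the assertions at metrics in $\mathcal S$. Then \eqref{loj} follows from \eqref{LS1}, \eqref{LS2} and \eqref{gradF}.

Along the flow, \eqref{first} gives $\dot D=-\int_M|S_g|^2e^{-f_g}\dv$. So the first part of \eqref{system} follows from Lemma \ref{compare}. The Ricci tensor evolves by $\partial_t\ric=-\Delta_L\ric$, and hence
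\begin{align}\label{Eevol}
\partial_tE=-\Delta_LE-2E=-\Delta_EE-2E\circ E,
\end{align}
where the operators are those of $g(t)$. Let $2\lambda$ be the smallest positive eigenvalue of $\Delta_E$ at $g_E$. The quadratic forms of $\Delta_E$ at $g$ and at $g_E$ differ by at most $\epsilon\|\cdot\|_{H^1}^2$. By G\aa rding's inequality,
\begin{align*}
\int_M\langle\Delta_EE,E\rangle\dv_g\geq\lambda G-C|\pi E|^2.
\end{align*}
By \eqref{LS3}, \eqref{gradF} and \eqref{fibre}, we have $|\pi E|^2\leq CD^{2\theta}+\epsilon G$. All other terms in $\dot G$ are bounded by $C\|E\|_{C^0}G\leq\epsilon G$. This proves the second part of \eqref{system}.
\end{proof}

Up to diffeomorphisms, the following lemma is contained in the stability theorem of \cite[Section 7]{Kro20}. We give the argument because we need it for the unmodified flow.

\begin{lem}\label{stable}
There is an open neighbourhood $\V$ of $g_E$ such that every solution of \eqref{flow} starting in $\V$ exists for all $t\geq0$ and stays in the ball of half the radius of $\U$. It converges smoothly to an Einstein metric $g_\infty$ with $D(g_\infty)=0$, and for every $l$,
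\begin{align}\label{length}
\|g(t)-g_\infty\|_{C^l}\leq C_l\int_{t-1/2}^\infty\sqrt{G(g(t'))}\,dt',\qquad t\geq1.
\end{align}
Here $C_l$ may depend on the solution.
\end{lem}
\begin{proof}
If $\V$ is small, the solution exists on $[0,1]$ and is as close to $g_E$ in $C^m$ as we wish on this interval. Suppose that it stays in $\U$ on $[0,T)$. Shi's estimates bound all derivatives of the curvature on $[\frac12,T)$. Parabolic regularity for \eqref{Eevol} then gives
\begin{align*}
\|E_{g(t)}\|_{C^l(g(t))}\leq C_l\sqrt{G(g(t-\tfrac12))},\qquad 1\leq t<T.
\end{align*}
By \eqref{loj} and \eqref{system}, we have $-\frac d{dt}D^{1-\theta}\geq c\sqrt G$ while $D>0$. If $D$ reaches zero, the solution is constant from then on. Thus
\begin{align*}
\int_1^T\|\dot g(t)\|_{C^l(g(t))}\,dt\leq C_lD(g(0))^{1-\theta}.
\end{align*}
The usual induction on $l$ converts these bounds into bounds in the norms of $g_E$. With $l=m$, we see that the solution cannot leave the smaller ball if $\V$ is small. So it exists for all time and converges, and \eqref{length} holds. The limit has $G=0$, and hence $D=0$ by \eqref{loj}.
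\end{proof}

Put $a=\lambda/(4b)$. Since $2\theta>1$, we may assume that $\U$ is so small that the last term in \eqref{system} satisfies $CD^{2\theta}\leq\frac12a\lambda D$. We call a solution starting in $\V$ \emph{slow} if $G<aD$ at some time, and \emph{fast} otherwise. The initial metrics of slow solutions form an open set, by continuous dependence on initial data. The next proof uses a generalized Dirichlet quotient, as in the work of Ghisi, Gobbino and Haraux \cite{GGH15} on semilinear equations.

\begin{thm}[Dichotomy]\label{dichotomy}
A fast solution satisfies $D(g(t))\leq e^{-at/b}D(g(0))$ and converges exponentially in every $C^l$. A slow solution converges at the rate $t^{-1/(2k-2)}$, and for large $t$ it satisfies
\begin{align*}
D(g(t))\asymp t^{-\frac k{k-1}},\qquad\sqrt{G(g(t))}\asymp t^{-\frac{2k-1}{2k-2}}.
\end{align*}
\end{thm}
\begin{proof}
For a fast solution, $\dot D\leq-\frac abD$. Then $G$ decays exponentially by \eqref{system}, and we apply \eqref{length}.

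Now suppose that $G<aD$ at time $t_0$. As long as $G\leq aD$, we have $\dot D\geq-abD=-\frac\lambda4D$, so $D$ stays positive. At a first later time with $G=aD$ we would have
\begin{align*}
\frac d{dt}(G-aD)\leq-a\lambda D+\tfrac12a\lambda D+\tfrac14a\lambda D<0,
\end{align*}
which is impossible. Hence $G<aD$ for all $t\geq t_0$. On this interval, the quotient $P=G/D^{2\theta}$ satisfies
\begin{align*}
\dot P\leq-\lambda P+C+2\theta abP\leq-\tfrac\lambda2P+C.
\end{align*}
So $P$ is bounded from above. By \eqref{loj}, it is also bounded away from zero. Therefore $\frac d{dt}D^{1-2\theta}\asymp1$. Since $2\theta-1=\frac{k-1}k$, we obtain the stated asymptotics of $D$ and of $\sqrt G\asymp D^\theta$.

Put $\alpha=\frac1{2k-2}$. By \eqref{length}, $\|g(t)-g_\infty\|_{C^l}\leq C_lt^{-\alpha}$ for all $l$. Since $G=o(D)$, \eqref{loj} gives $\dist(\kappa(g(t)),Z)\geq ct^{-\alpha}$ for large $t$. It also gives $\kappa(g_\infty)\in Z$. The map $\kappa$ is locally Lipschitz, so interpolation yields
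\begin{align*}
ct^{-\alpha}\leq\|g(t)-g_\infty\|_{H^m}\leq C\|g(t)-g_\infty\|_{L^2}^{1/2}\,\|g(t)-g_\infty\|_{H^{2m}}^{1/2}.
\end{align*}
The last factor is at most $Ct^{-\alpha/2}$. Thus $\|g(t)-g_\infty\|_{L^2}\geq ct^{-\alpha}$, which gives the lower bound in every $C^l$.
\end{proof}

\section{Slow convergence is generic}\label{generic}
We show that every fast solution can be perturbed into a slow one. The perturbation is chosen so that it approaches an obstructed infinitesimal deformation of the limit metric.

\begin{lem}\label{direction}
Let $g_\infty\in\U$ be a smooth Einstein metric with constant $-1$, and let $A$ be the operator $\Delta_E$ of $g_\infty$. Then $A\geq0$, and there is an $e\in\ker A$ such that $d\kappa_{g_\infty}(e)$ is not tangent to $Z$.
\end{lem}
\begin{proof}
By \eqref{loj}, $D(g_\infty)=0$, so $g_\infty$ is a local minimum of $D$. By \eqref{second} and \eqref{commute}, $A\geq0$. By \eqref{LS1}, we have $\kappa_\infty=\kappa(g_\infty)\in Z$ and $g_\infty=\psi^*\sigma(\kappa_\infty)$, where $\psi=\psi_{g_\infty}$.

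Choose $v\in K$ not tangent to $Z$ at $\kappa_\infty$. Let $h$ be the derivative at $t=0$ of the curve $\psi^*\sigma(\kappa_\infty+tv)$. Then $d\kappa_{g_\infty}(h)=v$. Along this curve $D=O(t^{2k})$, so $D''(h,h)=0$. Write $h=e+\mathcal L_Yg_\infty$ with $\delta_{g_\infty}e=0$. By \eqref{second} and $A\geq0$, we have $Ae=0$. By the invariance of $\kappa$, we have $d\kappa_{g_\infty}(e)=v$.
\end{proof}

\begin{thm}[Genericity]\label{dense}
The initial metrics of slow solutions are dense in $\V$.
\end{thm}
\begin{proof}
Let $\bar g(t)$ be a fast solution with limit $g_\infty$. In this proof, constants may depend on $\bar g$. Let $A$ and $e$ be as in Lemma \ref{direction}, and let $\pi_\infty$ be the $L^2(g_\infty)$-orthogonal projection onto $\ker A$. We use the Sobolev norms $|u|_j=\|(1+A)^{j/2}u\|_{L^2(g_\infty)}$. Put $r=m+2$ and normalize $|e|_r=1$. By Lemma \ref{direction} and \eqref{loj}, there is an $\eta\in(0,1)$ such that
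\begin{align}\label{cone}
D(g_\infty+se')\geq cs^{2k}\qquad\text{whenever }|e'-e|_m\leq3\eta\text{ and }s>0\text{ is small.}
\end{align}

\emph{Step 1: The perturbation equation.} Consider the Ricci-DeTurck version of \eqref{flow} with the time-dependent background metric $\bar g(t)$. Its solutions agree with those of \eqref{flow} up to diffeomorphisms, and $\bar g$ is one of them. A metric $\bar g+u$ is a solution if and only if
\begin{align*}
\dot u=-(\Delta_{L,\bar g(t)}+2)u+Q_t(u).
\end{align*}
Here $Q_t(u)$ is a sum of terms of the types $u*\nabla^2u$, $\nabla u*\nabla u$ and $u*u$, with coefficients depending smoothly on $u$. Since $\bar g(t)$ converges exponentially, there is a $\beta>0$ such that $|\bar g(t)-g_\infty|_m\leq Ce^{-\beta t}$ and
\begin{align}\label{perturb}
\dot u=-Au+R,\qquad|R|_{j-2}\leq C(e^{-\beta t}+|u|_r)|u|_j\quad\text{for }j=r,\,r+1,
\end{align}
as long as $|u|_r$ is small. Pairing with $u$ gives
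\begin{align*}
\frac d{dt}|u|_r^2\leq-2|A^{1/2}u|_r^2+C(e^{-\beta t}+|u|_r)|u|_{r+1}^2.
\end{align*}
We have $|u|_{r+1}^2=|u|_r^2+|A^{1/2}u|_r^2$. So if $t$ is large and $|u|_r$ is small, then
\begin{align}\label{energy}
\frac d{dt}|u|_r^2\leq C(e^{-\beta t}+|u|_r)|u|_r^2.
\end{align}
We fix $t_0$ so large that \eqref{energy} applies for $t\geq t_0$, and that $e^{-\beta t_0}$ is small in terms of $\eta$, $\beta$ and the constants in \eqref{perturb} and \eqref{energy}.

\emph{Step 2: Choice of the initial data.} The solution operator of the linear equation $\dot h=-(\Delta_{L,\bar g(t)}+2)h$ from time $0$ to time $t_0$ maps the smooth tensors onto a dense subspace of $H^r$. Indeed, a distribution annihilating the image is the value at $t_0$ of a solution of the adjoint equation which vanishes at time $0$. Such a solution is zero by backward uniqueness \cite{LM60}.

Choose a smooth $h(0)$ with $|h(t_0)-e|_r<\eta$. Let $u_s$ be the solution of the nonlinear equation with $u_s(0)=sh(0)$. For small $s>0$ it exists on $[0,t_0]$, and $u_s(t_0)=sh(t_0)+o(s)$ in $H^r$. Thus
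\begin{align*}
|u_s(t_0)-se|_r\leq\eta s,\qquad|u_s(t_0)|_r\leq2s.
\end{align*}

\emph{Step 3: Evolution for a logarithmic time.} Fix $B>\max\{1/\beta,\,2kb/a\}$ and put $T=B\log(1/s)$. Then $sT\to0$ as $s\to0$. By \eqref{energy} and a continuity argument, $u_s$ exists on $[t_0,T]$ for small $s$ and satisfies $|u_s|_r\leq4s$ there. Applying $\pi_\infty$ to \eqref{perturb} gives
\begin{align*}
|\pi_\infty u_s(T)-\pi_\infty u_s(t_0)|_m\leq C(e^{-\beta t_0}+sT)s\leq\eta s.
\end{align*}
Let $\lambda'$ be the smallest positive eigenvalue of $A$. Duhamel's formula gives
\begin{align*}
|(1-\pi_\infty)u_s(T)|_m\leq2se^{-\lambda'(T-t_0)}+Cs\int_{t_0}^Te^{-\lambda'(T-t)}(e^{-\beta t}+s)\,dt=o(s).
\end{align*}
Also $|\bar g(T)-g_\infty|_m=o(s)$, because $\beta B>1$. Hence for small $s$ we can write $\bar g(T)+u_s(T)=g_\infty+se'$ with $|e'-e|_m\leq3\eta$.

Let $g_s(t)$ be the solution of \eqref{flow} starting at $\bar g(0)+sh(0)\in\V$. By \eqref{cone} and diffeomorphism invariance, $D(g_s(T))\geq cs^{2k}$. If $g_s$ were fast, Theorem \ref{dichotomy} would give $D(g_s(T))\leq Cs^{aB/b}=o(s^{2k})$. So $g_s$ is slow for all small $s>0$.
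\end{proof}

\section{Proof of the main theorems}\label{examples}
Lemma \ref{stable}, Theorem \ref{dichotomy} and Theorem \ref{dense} show that every maximum of order $2k$ has the properties (i) and (ii) of Theorem \ref{Thm1}. Together with Theorem \ref{order}, this proves Theorem \ref{Thm2}.

\begin{proof}[Proof of Theorem \ref{Thm1}]
Let first $n=4$. Vakil \cite[Theorem 1.1]{Vak06} proved that every singularity of finite type over $\Z$ occurs, up to smooth morphisms, in the versal deformation space of a smooth surface with very ample canonical bundle. We apply this to the generic point of $\mathrm{Spec}\,\Z[x]/(x^k)$ and extend scalars to $\C$.

We obtain a complex surface whose deformation space is a hypersurface singularity with smooth reduction, whose nilradical has order of nilpotency $k$. Indeed, these properties are invariant under smooth morphisms, completion, and field extensions in characteristic zero. The equation of such a hypersurface is a unit times the $k$-th power of a coordinate. So Theorem \ref{Thm2} applies.

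Now let $n=4+p$ with $p\geq3$. Let $(M,g_E)$ be the surface just constructed, and let $(N^p,g_N)$ be a compact hyperbolic manifold, scaled so that $\ric_{g_N}=-g_N$. We show that $g_E+g_N$ is again a maximum of order $2k$.

The operator $\Delta_E$ of $g_N$ is positive. On transverse traceless tensors this follows from \cite[Section 12.H]{Bes87}, and on their complement from $\ric=-g_N$. On mixed tensors, the operator $\Delta_E$ of the product is $\nabla^*\nabla$, which is positive because neither factor has parallel $1$-forms. Hence $\Delta_E\geq0$ on $M\times N$, and its kernel is $K$.

Consider the linear space of tensors $h+\phi g_N$, where $h$ is a tensor and $\phi$ is a function on $M$. It is preserved by the gradient $\mathcal G$ and by the projection $\pi_W$ of the product. By uniqueness in the implicit function theorem, the map $\sigma$ of the product has the form $\sigma(\kappa)=g_\kappa+e^{2\phi_\kappa}g_N$. Here $g_\kappa$ lies in the slice of $M$, and $\pi(g_\kappa-g_E)=\kappa$.

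Test the entropy of a metric $g+e^{2\phi}g_N$ with $f=f_g+p\phi+\log\volume(N)$. The formula for the scalar curvature of a warped product gives
\begin{align*}
\mu_+(g+e^{2\phi}g_N)&\leq\mu_+(g)-\log\volume(N)-\frac p2\int_M\left(|\nabla\phi|^2+e^{-2\phi}+2\phi\right)e^{-f_g}\dv_g\\
&\leq\mu_+(g)+\mu_+(g_N).
\end{align*}
For $\phi=0$ and $g$ near $g_E$ equality holds, since $f$ then solves \eqref{EL}. Using \eqref{fibre} on $M$ and on $M\times N$, we get
\begin{align*}
F_M(\kappa)\leq D_M(g_\kappa)\leq F_{M\times N}(\kappa)\leq D_{M\times N}(\sigma_M(\kappa)+g_N)=F_M(\kappa).
\end{align*}
So the two reduced functions coincide, and the product is a maximum of order $2k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
For exponents at least $\theta=1-\frac1{2k}$, the inequality follows from \eqref{loj} and Lemma \ref{compare}. Conversely, by Theorem \ref{dense} and the proof of Lemma \ref{stable}, every neighbourhood of $g_E$ contains a slow solution. Along it, $D\to0$ and $\|S_g\|_{L^2}\asymp D^\theta$ by Theorem \ref{dichotomy}. This excludes every smaller exponent.
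\end{proof}

\end{document}
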